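# A short proof that compact metrizable groups are isometry groups of compact metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melleray proved that every compact metrizable group $G$ is the full isometry group of a compact metric space. We give a one-page proof by writing down an explicit metric on two copies of $G$. The key observation is that a sequence $(b_n)$ in a bounded metric space is determined by the single function $x\mapsto\sum_n 3^{-n}d(x,b_n)$. The same observation proves the Gao–Kechris theorem for Polish groups.

## 1. Introduction

For a metric space $K$, let $\operatorname{Iso}(K)$ be the group of all distance-preserving bijections of $K$, with the topology of pointwise convergence.

**Theorem 1 (Melleray [5]).** *Every compact metrizable group $G$ is isomorphic, as a topological group, to $\operatorname{Iso}(K)$ for some compact metric space $K$.*

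### Previous work

Gao and Kechris [2] proved that every Polish group is the isometry group of a complete separable metric space. Melleray [5] simplified their proof and adapted it to obtain Theorem 1. Starting from $X=(G,d)$ with an invariant metric, his proof has four stages:

1. Cover $\operatorname{Iso}(X)\setminus G$ by countably many suitably chosen open sets.
2. Detect membership in each open set by a pair of Katětov functions, that is, one-point extensions of $X$ [3].
3. Attach one $G$-orbit of such functions for each open set, and add an auxiliary compact family to make the union compact.
4. Mark the pieces so that isometries cannot permute them.

Malicki and Solecki [4] showed that every locally compact Polish group is the isometry group of a proper metric space. Niemiec [6] gave another proof of the Gao–Kechris theorem and showed that $K$ in Theorem 1 can be taken homeomorphic to the Hilbert cube.

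In [7], Niemiec characterized the groups of homeomorphisms of a locally compact Polish space that are full isometry groups of proper metrics. He realized every locally compact Polish group $G$ as the isometry group of $G\times Y$, where $Y$ is any locally compact Polish space with more than one point and $(|G|,|Y|)\neq(1,2)$. In particular, it is known that two copies of a nontrivial compact metrizable group carry a suitable metric.

### What is new

The contribution of this note is the explicit metric (1) below and its verification through Lemma 2. To my knowledge, this proof has not appeared before.

A single function excludes all unwanted isometries at once. Stages 1 and 2 therefore disappear, and only one orbit has to be attached. Compactness is then automatic, and stage 4 reduces to comparing two diameters. The proof needs none of the general extension or characterization theorems of [6, 7], and it uses no Baire category, Haar measure or representation theory. Section 2 contains the whole proof, including the construction of an invariant metric.

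Two ideas are borrowed. Attaching orbits of one-point extensions is the strategy of [5]. The first step of Lemma 2 is the majority principle of location theory, usually credited to Witzgall [8]: a point carrying more than half of the total weight minimizes the weighted sum of distances.

## 2. The proof

**Lemma 2.** *Let $(X,d)$ be a bounded metric space. A sequence $b=(b_n)_{n\ge1}$ in $X$ is determined by the function*
$$F_b(x)=\sum_{n\ge1}3^{-n}d(x,b_n)\qquad(x\in X).$$

*Proof.* The triangle inequality gives $d(x,b_n)-d(b_1,b_n)\ge -d(x,b_1)$, so
$$F_b(x)-F_b(b_1)\ \ge\ \Big(\frac13-\sum_{n\ge2}3^{-n}\Big)d(x,b_1)\ =\ \frac16\,d(x,b_1).$$
Thus $b_1$ is the unique point where $F_b$ attains its minimum. Hence $F_b$ determines both $b_1$ and the function $3F_b-d(\cdot,b_1)=F_{(b_2,b_3,\dots)}$. By induction it determines every $b_n$. ∎

*Proof of Theorem 1.* If $G$ is trivial, take $K$ to be a point. Otherwise, let $d_0$ be a compatible metric on $G$ and put
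$$d(x,y)=\max_{u,v\in G}d_0(uxv,uyv).$$
This metric is invariant under left and right translations. It is compatible because $d\ge d_0$ and $(u,x,v)\mapsto uxv$ is uniformly continuous on the compact space $G^3$. Rescale $d$ so that $G$ has diameter $1$, and fix a dense sequence $(a_n)_{n\ge1}$ in $G$, with repetitions allowed.

Let $G'=\{y':y\in G\}$ be a second copy of $G$, and let $K=G\sqcup G'$. For $x,y\in G$, define
$$
\begin{aligned}
\rho(x,y)&=d(x,y),\\
\rho(x',y')&=2\,d(x,y),\\
\rho(x,y')=\rho(y',x)&=3+\sum_{n\ge1}3^{-n}d(x,ya_n).
\end{aligned}
\tag{1}
$$

**Step 1: $(K,\rho)$ is a compact metric space.** Only the triangle inequality for triangles meeting both copies needs checking. Such a triangle has a short side within one copy, of length at most $2$, and two long sides, of length at least $3$. It suffices to see that the long sides differ by at most the short side.

Replacing $x$ by $z$ changes the series in (1) by at most $\frac12 d(x,z)$. Replacing $y$ by $z$ changes it by at most $\frac12d(y,z)$, since $d(ya_n,za_n)=d(y,z)$. So $\rho$ is a metric. The space $K$ is compact because it is the union of two compact subspaces.

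**Step 2: $G$ embeds in $\operatorname{Iso}(K)$.** For $g\in G$, put $L_g(x)=gx$ and $L_g(x')=(gx)'$. By left invariance of $d$, each $L_g$ is an isometry of $K$. The map $g\mapsto L_g$ is a continuous injective homomorphism from a compact group to a Hausdorff group, so it is a topological embedding.

**Step 3: the embedding is onto.** Let $\Phi\in\operatorname{Iso}(K)$. The sets $G$ and $G'$ are the two classes of the equivalence relation $\rho(p,q)\le2$, and their diameters are $1$ and $2$. Hence $\Phi$ maps each of them onto itself. Put $g=\Phi(e)$, where $e$ is the identity of $G$.

Fix $y\in G$ and write $\Phi(y')=z'$. For every $x\in G$,
$$
\sum_{n\ge1}3^{-n}d\big(\Phi(x),za_n\big)
=\sum_{n\ge1}3^{-n}d(x,ya_n)
=\sum_{n\ge1}3^{-n}d\big(\Phi(x),\Phi(ya_n)\big).
$$
The first equality says that $\rho(\Phi(x),\Phi(y'))=\rho(x,y')$. The second holds because $\Phi$ preserves $d$ on $G$.

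Since $\Phi(x)$ ranges over all of $G$, Lemma 2 gives $\Phi(ya_n)=za_n$ for every $n$. By density and continuity,
$$\Phi(yx)=zx\qquad\text{for all }x\in G.$$
Taking $x=y^{-1}$ gives $z=gy$, so $\Phi(y')=(gy)'$. Taking $x=e$ then gives $\Phi(y)=gy$. As $y$ was arbitrary, $\Phi=L_g$. ∎

## 3. Two complements

Nothing in this section is needed for Theorem 1.

### The number of orbits

For nontrivial $G$, the action above is free and has two orbits. One orbit does not suffice in general. If $\mathbb Z/3\mathbb Z$ acts faithfully, transitively and isometrically on a metric space, then the space is an equilateral triple, whose isometry group has order $6$. The groups for which one orbit suffices are characterized in [7].

### Polish groups

Lemma 2 also gives the other theorem proved in [5].

**Theorem 3 (Gao–Kechris [2]).** *Every Polish group $G$ is isomorphic, as a topological group, to the isometry group of a complete separable metric space.*

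We use three standard facts (see [1, Chapter 1]):

- Every metrizable group has a compatible left-invariant metric (Birkhoff–Kakutani).
- The isometry group of a complete separable metric space is a Polish group.
- A subgroup of a Polish group that is Polish in the relative topology is closed.

*Proof.* We may assume that $G$ is nontrivial. Choose a compatible left-invariant metric $d$, truncated and rescaled to have diameter $1$, and let $X$ be the completion of $(G,d)$. Left translations extend to isometries of $X$.

For isometries, pointwise convergence can be tested on a dense subset. So the resulting homomorphism $G\to\operatorname{Iso}(X)$ is continuous, and evaluation at $e$ shows that it is a topological embedding. By the facts above, we may regard $G$ as a closed subgroup of $\operatorname{Iso}(X)$.

Give the space of sequences in $X$ the complete separable metric
$$D(b,c)=\sum_{n\ge1}3^{-n}d(b_n,c_n),$$
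which induces the product topology. Let $\operatorname{Iso}(X)$ act on sequences coordinatewise. Fix a dense sequence $a=(a_n)$ in $X$, and let $B$ be the closure of the orbit $Ga$. Since $G$ is nontrivial, the $D$-diameter $\delta$ of $B$ lies in $(0,\frac12]$. On $K=X\sqcup B$, put
$$
\rho(x,y)=d(x,y),\qquad
\rho(b,c)=\frac2\delta D(b,c),\qquad
\rho(x,b)=\rho(b,x)=3+F_b(x),
$$
for $x,y\in X$ and $b,c\in B$. We have
$$|F_b(x)-F_b(y)|\le d(x,y),\qquad |F_b(x)-F_c(x)|\le D(b,c)\le\rho(b,c).$$
So $\rho$ is a metric, as in Step 1. It is complete and separable because both pieces are.

The action of $G$ on $X$ and $B$ gives a continuous homomorphism $G\to\operatorname{Iso}(K)$. Restriction to $X$ shows that it is a topological embedding.

Let $\Phi\in\operatorname{Iso}(K)$. As in Step 3, it maps each of $X$ and $B$ onto itself. Put $\varphi=\Phi|_X$. For $b\in B$ and $x\in X$,
$$F_{\Phi(b)}(\varphi(x))=F_b(x)=F_{\varphi b}(\varphi(x)).$$
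By Lemma 2, $\Phi(b)=\varphi b$ for every $b\in B$. In particular $\varphi a\in B$, so there are $g_k\in G$ with $g_ka_n\to\varphi(a_n)$ as $k\to\infty$, for every $n$. Since $(a_n)$ is dense, $g_k\to\varphi$ in $\operatorname{Iso}(X)$. As $G$ is closed, $\varphi\in G$, and $\Phi$ is the isometry of $K$ induced by $\varphi$. ∎
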